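# PROPER BAYES MINIMAX SHRINKAGE TOWARD MANY SUBSPACES

Claude

*Autonomous unpublished manuscript*

Proper priors are constructed for a normal mean in dimension $p\ge5$ whose Bayes estimators shrink toward an arbitrary family of linear subspaces and are exactly minimax. This settles the existence problem for proper Bayes minimax multiple shrinkage with subspace targets. It had been solved only for finitely many point targets. The prior gives a smaller variance to the part of the mean that violates a symmetry, and one second stage prior serves for every family of targets and all weights. The resulting estimator is admissible and satisfies an oracle inequality. A uniform gain in risk on finitely many subspaces is shown to be possible exactly when each has codimension at least three. Unknown variance is also treated, and an application to variable selection is given.

**1. Introduction.** This paper shows that Bayesian averaging over any collection of linear models can be carried out with a proper prior in such a way that the estimator dominates least squares. The construction comes from the symmetry-adaptive estimator of Angers and Kim [1]. They split a function into an invariant and a noninvariant part, give the latter a smaller prior variance, mix over such specifications and put a second stage prior on the variances. Their frequentist results are rates of convergence in a diffuse limit. We use their hierarchy to answer a finite-sample question in decision theory, which we describe first.

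Let $X\sim N_p(\theta,I)$, with squared error loss. Stein [18] showed that a Bayes estimator is minimax if the square root of its marginal density $m$ is superharmonic. Proper Bayes minimax estimators exist for $p\ge5$, by Strawderman [19], and not for smaller $p$; see [6]. Strawderman's estimators shrink toward one point and gain little far from it. For hierarchical shrinkage toward a single subspace, see [4], and for certain orthogonally invariant priors on a matrix mean, see [21].

George [10, 11, 12] introduced multiple shrinkage, in which the data choose among several target subspaces. His proof of minimaxity uses the fact that a mixture of superharmonic marginals is superharmonic. A superharmonic marginal cannot come from a proper prior [9], and superharmonicity of $\sqrt m$ is not preserved by mixing. Whether a multiple shrinkage estimator can be both proper Bayes and minimax therefore remained open for decades. Propriety matters here because it gives admissibility and makes the mixing weights probabilities.

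The first examples were found recently by Bhagwat, Strawderman and George [5], whose work is the closest to ours. Their targets are finitely many points and the variance is known. Each component is flattened on a scale proportional to the largest distance between targets, so that the mixture is superharmonic on a ball containing all of them. That device is unavailable for subspaces, which are unbounded. To our knowledge the subspace problem, which includes regression submodels and symmetry hypotheses, has remained open.

Our solution needs no flattening. We bound the gradient of $m$ from below by its radial component. For a suitable second stage prior, the radial derivative and the Laplacian of $m$ are governed by the same boundary term. These two identities are linear and take the same form for every target, so they survive mixing.

The paper is arranged as follows. Section 2 fixes notation. Section 3 gives the prior and the main theorem. Section 4 measures the gain near the targets and determines which subspaces can be targets. Section 5 treats unknown variance, where we also obtain a version of Stein's theorem for arbitrary superharmonic priors. Section 6 applies the results to variable selection. The proofs are in Section 7, and the Appendix states the published results that they use.

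**2. Notation.** A prime denotes transpose, $|\cdot|$ is the Euclidean norm and $\Delta=\sum_i\partial^2/\partial x_i^2$. Write $\phi(x;\Sigma)$ for the $N_p(0,\Sigma)$ density and $P_V$ for the orthogonal projection onto a linear subspace $V$. Until Section 5, $X\sim N_p(\theta,I)$ and
$$R(\theta,\delta)=\mathbb E_\theta|\delta(X)-\theta|^2 .$$
An estimator is minimax if and only if its risk never exceeds $p$.

A *shape* is a symmetric $p\times p$ matrix $\Gamma$ with $0\le\Gamma\le I$. Prior information will be expressed by a probability measure $w$ on shapes.

EXAMPLE 2.1 (Subspaces). For targets $V_1,V_2,\ldots$ with prior probabilities $w_1,w_2,\ldots$, let $w$ give mass $w_j$ to $P_{V_j}$.

EXAMPLE 2.2 (Symmetry on the sphere). Let $\theta$ consist of the $p=(K+1)^2$ spherical harmonic coefficients of degree at most $K$ of a function on $S^2$. The functions invariant under rotation about a given axis form a subspace $V$ of dimension $K+1$. One may take $\Gamma=P_V$, or multiply $P_V$ by weights in $[0,1]$ that decay with the degree, in the manner of [1]. If the axis is unknown, let $w$ be the law of this matrix under a uniformly distributed axis.

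The prior has two constants $\alpha,\beta>0$, and throughout
$$c=1+\alpha+\beta,\qquad B=p+2\beta .$$
We write $y\ll z$ when $y\le Cz$ with $C$ depending only on $\alpha$ and $\beta$.

**3. Hierarchical modeling and minimaxity.**

3.1. *The prior and the posterior.* Let $\Gamma\sim w$ and let
$$\theta\mid\Gamma,s,t\sim N_p(0,\,sI+t\Gamma),\tag{3.1}$$
where $(s,t)$ is independent of $\Gamma$ and has the probability density
$$h(s,t)\propto t^{\alpha-1}(1+s+t)^{-c},\qquad s,t>0 .\tag{3.2}$$
If $\Gamma=P_V$, the prior variance is $s+t$ on $V$ and $s$ on its complement. Equivalently to (3.2), the vector $(s,t,1)/(1+s+t)$ has the Dirichlet$(1,\alpha,\beta)$ distribution, so the prior is proper. Dirichlet priors on shares of variance have been used for other purposes; see [23]. For $\Gamma=0$ we recover the prior of [19].

For $0<v\le1$ put $\Sigma=(v+s)I+t\Gamma$ and
$$m_v(x)=\iiint\phi(x;\Sigma)\,h(s,t)\,ds\,dt\,dw(\Gamma).$$
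This is the marginal density when the noise variance is $v$. Angle brackets will denote the corresponding posterior expectation over $(\Gamma,s,t)$. The posterior density of $s$ at zero is
$$\omega_v(x)=\frac1{m_v(x)}\iint\phi(x;vI+t\Gamma)\,h(0,t)\,dt\,dw(\Gamma)>0 .$$
We omit the subscript when $v=1$. The Bayes estimator is
$$\delta_w(x)=x+\nabla\log m(x)=\langle(I-\Sigma^{-1})x\rangle .\tag{3.3}$$
In Example 2.1 it is the average of the single-target Bayes estimators, weighted by the posterior probabilities of the targets.

3.2. *Minimaxity.* The basic inequality is the following.

LEMMA 3.1. *Suppose $0<\lambda\le1$ and $4c\le\lambda B$. For every $w$ and every $0<v\le1$,*
$$2\frac{\Delta m_v}{m_v}-\lambda|\nabla\log m_v|^2\le-2\omega_v\qquad\text{on }\mathbb R^p .$$

Taking $\lambda=1$ leads to our main result.

THEOREM 3.2. *Let $p\ge5$ and*
$$4\alpha+2\beta\le p-4 .\tag{3.4}$$
*For every probability measure $w$ on shapes, the proper Bayes estimator $\delta_w$ is admissible and minimax, and*
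$$R(\theta,\delta_w)\le p-2\,\mathbb E_\theta\,\omega(X)<p\qquad\text{for all }\theta .$$
*Moreover, for an independent $Y\sim N_p(\theta,v_yI)$ with any $v_y>0$, the Bayes predictive density of $Y$ is minimax under Kullback–Leibler loss.*

REMARK 3.3. Condition (3.4) does not involve the targets or their weights. The subspaces may be nested, of unequal dimensions or uncountable in number. Any nonzero covariance matrix becomes a shape after division by its largest eigenvalue, so smoothing priors can be mixed in as well.

REMARK 3.4. An affine target $y+V$ can be handled through the linear span of $y$ and $V$. This costs one dimension, which the point-target construction of [5] does not pay. In exchange, no bound on the distances between targets is needed.

**4. Frequentist behavior near the targets.** We assume (3.4) in this section.

4.1. *An oracle inequality.* Bounds of the following kind are known for exponentially weighted least squares estimators [15]. Here the estimator is also exactly minimax and admissible.

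THEOREM 4.1. *Let $w$ give masses $w_j>0$ to shapes $\Gamma_j$, and suppose $Z=\sum_j\sqrt{w_j}<\infty$. For every $\theta$, every $j$ and every $t\ge1$,*
$$R(\theta,\delta_w)\ll\theta'(I+t\Gamma_j)^{-1}\theta+\log\det(I+t\Gamma_j)+\log\frac{Z^2}{w_j}+\log(pt).$$

4.2. *The risk along a target.* Far out along a target the risk has an exact limit. For $q\ge3$, let $R_q(\psi)$ be the risk of the formal Bayes estimator in $\mathbb R^q$ under the harmonic prior $|\psi|^{2-q}$; see (A.3).

THEOREM 4.2. *Let $w$ be supported on the projections onto finitely many distinct subspaces, each with positive mass. Let $V$ be one of them, of dimension $k$ with $1\le k\le p-3$. Suppose the unit vector $\xi\in V$ lies in no other target of dimension at most $k$. Then for $\psi\perp V$,*
$$\lim_{u\to\infty}R(u\xi+\psi,\delta_w)=k+R_{p-k}(\psi)\le k+2+|\psi|^2 .$$

Almost every direction in $V$ satisfies the hypothesis. The limit is the risk of an oracle that knows $V$ and shrinks toward it with the improper harmonic prior. Thus, in this limit, neither propriety nor the presence of other targets costs anything.

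4.3. *Which subspaces can be targets.* The restriction on the codimension cannot be removed by any choice of estimator.

THEOREM 4.3. *Let $p\ge5$ and let $V_1,\ldots,V_M$ be linear subspaces of $\mathbb R^p$. The following are equivalent.*

(i) *Every $V_j$ has codimension at least three.*

(ii) *Some minimax estimator $\delta$ has $\sup\{R(\theta,\delta):\theta\in\bigcup_jV_j\}<p$.*

(iii) *Some proper Bayes minimax estimator has this property.*

**5. Unknown variance.** Now let $X\sim N_p(\theta,\sigma^2I)$ and $S\sim\sigma^2\chi^2_n$ be independent, and put $\eta=\sigma^{-2}$. The loss is $\eta|\delta-\theta|^2$, the minimax risk is again $p$, and the Bayes estimator is
$$\mathbb E(\eta\theta\mid X,S)\big/\mathbb E(\eta\mid X,S).$$
For minimax Bayes estimators with a single target in this model, see [8, 16, 20].

5.1. *Scale-free priors.* Give $\eta$ the improper density $\eta^{\gamma-1}$, where $\gamma\ge0$. The usual prior $d\sigma/\sigma$ corresponds to $\gamma=0$.

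THEOREM 5.1. *Given $\sigma$, let $\theta/\sigma$ have the prior (3.1)–(3.2). If $p\ge8c$ and $n+2\gamma\ge3p/2+46c$, then for every $w$ the generalized Bayes estimator has risk less than $p$ at every $(\theta,\sigma)$.*

The same calculation extends Stein's theorem on superharmonic priors, with no assumption of spherical symmetry.

THEOREM 5.2. *Let $p\ge3$ and let $\pi$ be a positive superharmonic function on $\mathbb R^p$. If $n+2\gamma\ge2p-2$, then the generalized Bayes estimator under $\pi(\theta)\eta^{\gamma-1}\,d\theta\,d\eta$ is minimax.*

REMARK 5.3. Both theorems apply for every $n$ once $\gamma$ is large enough. We do not claim that their constants are sharp, and we have not determined the smallest $n$ for which $\gamma=0$ is allowed.

5.2. *A fully proper prior.* As in [20], propriety can be obtained by truncating the prior on the variance. Let $0<\zeta<n/2$, and let $\eta$ have density $\zeta\eta^{-1-\zeta}$ on $(1,\infty)$, independently of $(\Gamma,s,t)$. Replace (3.1) by
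$$\theta\mid\eta,\Gamma,s,t\sim N_p\bigl(0,(1+s-\sigma^2)I+t\Gamma\bigr).$$

THEOREM 5.4. *If $4c\le\{2-(n+2)/(n-2\zeta)\}B$, then for every $w$ the Bayes estimator under this proper prior is admissible and has risk less than $p$ for all $\theta$ and all $\sigma>0$. Suitable $\alpha,\beta,\zeta$ exist whenever $p\ge5$ and $n>2p/(p-4)$.*

Unlike the priors of Section 5.1, this one depends on the unit of measurement. The unit affects the size of the gain, but not minimaxity.

**6. Application to variable selection.** Consider a normal linear model with $p\ge5$ linearly independent regressors, under prediction loss. In an orthonormal basis of their span, the least squares fit is $X$ and the mean is $\theta$. For $J\subset\{1,\ldots,p\}$ let $V_J$ be the span of the regressors in $J$, and take
$$w_J\propto e^{-2|J|}\binom p{|J|}^{-2}.$$

Suppose $\sigma=1$ and (3.4) holds. By Theorem 3.2, the posterior average over all $2^p$ targets is admissible and strictly dominates least squares, whatever the design.

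Furthermore, $Z^2/w_J\le4e^{2|J|}\binom p{|J|}^2$. Theorem 4.1 with $t=1+|\theta|^2/|J|$ therefore gives
$$R(\theta,\delta_w)\ll\min_{J\ne\varnothing}\Bigl\{|\theta-P_{V_J}\theta|^2+|J|\log\frac{ep}{|J|}+|J|\log\Bigl(2+\frac{|\theta|^2}{|J|}\Bigr)\Bigr\}.$$
If $k$ regressors suffice and $|\theta|^2/k$ is bounded by a fixed power of $ep/k$, this is the familiar sparse rate $k\log(ep/k)$. When $\sigma$ is unknown, the domination results of Section 5 apply with $S$ the residual sum of squares.

**7. Proofs.** The results are proved in the order in which they were stated.

7.1. *Proof of Lemma* 3.1. Put $T=v+s+t$ and $U=1+s+t$. The function $\phi=\phi(x;\Sigma)$ satisfies the heat equation and Euler's scaling identity,
$$\Delta\phi=2\partial_s\phi,\qquad -x'\nabla\phi=p\phi+2\{(v+s)\partial_s+t\partial_t\}\phi .$$
For fixed $x$ every term is bounded in $(\Gamma,s,t)$. Also,
$$\partial_sh=-\frac{ch}U,\qquad\partial_s\{(v+s)h\}+\partial_t(th)=\Bigl(1+\alpha-\frac{cT}U\Bigr)h .$$
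Integrate the two identities for $\phi$ against $h\,ds\,dt\,dw$, and integrate by parts. The only nonzero boundary terms are at $s=0$. With $y=1-\langle T/U\rangle\in[0,1)$, we obtain
$$\frac{\Delta m_v}{m_v}=2c\langle1/U\rangle-2\omega_v,\tag{7.1}$$
$$Q:=-x'\nabla\log m_v=\langle x'\Sigma^{-1}x\rangle=B-2cy-2v\omega_v .\tag{7.2}$$

By continuity we may assume $x\ne0$. Put $r=Q/|x|^2$. Since $vI\le\Sigma\le TI$,
$$\langle1/T\rangle\le r\le1/v .$$
The Cauchy–Schwarz inequality gives $|\nabla\log m_v|^2\ge Q^2/|x|^2=rQ$. Next, $1/T$ decreases in $T$, while $T/U=T/(T+1-v)$ is nondecreasing. Chebyshev's association inequality then gives
$$\langle1/U\rangle\le\langle1/T\rangle\langle T/U\rangle\le r(1-y).$$
Consequently,
$$\begin{aligned}2\frac{\Delta m_v}{m_v}-\lambda|\nabla\log m_v|^2&\le4cr(1-y)-4\omega_v-\lambda r(B-2cy-2v\omega_v)\\&=r(4c-\lambda B)-2cry(2-\lambda)-(4-2\lambda rv)\omega_v\\&\le-2\omega_v .\qquad\square\end{aligned}$$

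7.2. *Proof of Theorem* 3.2. Condition (3.4) says that $4c\le B$. For $v=1$ we have $\Sigma\ge I$, so (7.2) gives
$$|\nabla\log m|^2\le\langle|\Sigma^{-1}x|^2\rangle\le Q\le B,\qquad|\partial_i\partial_jm|/m\le1+B .\tag{7.3}$$
Thus (A.1) applies, and
$$R(\theta,\delta_w)=p+\mathbb E_\theta\{2\Delta m/m-|\nabla\log m|^2\}.$$
Lemma 3.1 with $\lambda=1$ yields the risk bound. In particular the Bayes risk is finite. The Bayes estimator is therefore unique almost everywhere, and so it is admissible.

Finally,
$$4\,\frac{\Delta\sqrt{m_v}}{\sqrt{m_v}}=2\frac{\Delta m_v}{m_v}-|\nabla\log m_v|^2\le0$$
for all $v\le1$. The predictive statement follows from the theorem of [13] quoted in the Appendix. $\square$

7.3. *Proof of Theorem* 4.1. The use of square roots of prior weights follows [3, 22]. For a symmetric $\Sigma\ge I$, put
$$L_\Sigma(x)=\frac{\phi(x;\Sigma)}{\phi(x-\theta;I)},\qquad D_\Sigma(x)=(I-\Sigma^{-1})x-\theta .$$

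LEMMA 7.1. $\mathbb E_\theta\{L_\Sigma^{1/2}\exp(|D_\Sigma|^2/32)\}\le1$.

PROOF. After diagonalizing $\Sigma$, it suffices to treat one coordinate, with $\Sigma^{-1}=\ell\in(0,1]$. The function $\{\phi(x;1/\ell)\phi(x-\theta;1)\}^{1/2}$ is the $N(\theta/(1+\ell),2/(1+\ell))$ density multiplied by
$$F=\Bigl\{1-\Bigl(\frac{1-\ell}{1+\ell}\Bigr)^2\Bigr\}^{1/4}\exp\Bigl\{-\frac{\ell\theta^2}{4(1+\ell)}\Bigr\}.$$
Under this normal law, $D_\Sigma$ has mean $d_1=-2\ell\theta/(1+\ell)$ and variance $d_2=2(1-\ell)^2/(1+\ell)\le2$. Hence $\log F\le-d_2/16-d_1^2/8$. Under the same law,
$$\log\mathbb E e^{D_\Sigma^2/32}=-\frac12\log\Bigl(1-\frac{d_2}{16}\Bigr)+\frac{d_1^2/32}{1-d_2/16}\le\frac{d_2+d_1^2}{28}.$$
The sum of the two bounds is nonpositive. $\square$

Put $b=1+s$ and $a=1+s+t$, so that $\Sigma=b(I-\Gamma)+a\Gamma$. Let $\varrho=1+1/p$. Partition the hyperparameters into cells $\iota=(j,i,l)$, $1\le i\le l$, defined by
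$$\Gamma=\Gamma_j,\qquad\varrho^{i-1}<b\le\varrho^i,\qquad\varrho^{l-1}<a\le\varrho^l .$$
Since $1/a$ has the Beta$(\beta,1+\alpha)$ law, the prior mass $\Pi_\iota$ of a cell satisfies $\Pi_\iota\ll w_j\varrho^{-\beta(l-1)}$. Thus
$$\sum_\iota\sqrt{\Pi_\iota}\ll Z\sum_{l\ge1}l\varrho^{-\beta(l-1)/2}\ll Zp^2 .\tag{7.4}$$

Let $\Sigma_\iota=\varrho^i(I-\Gamma_j)+\varrho^l\Gamma_j$, and write $L_\iota,D_\iota$ for the corresponding functions. On the cell, $\Sigma$ commutes with $\Sigma_\iota$ and $\Sigma\le\Sigma_\iota\le\varrho\Sigma$. It follows that $L_\Sigma\le e^{1/2}L_\iota$ and
$$|D_\Sigma-D_\iota|\le|\Sigma_\iota^{-1}x|/p\le(|D_\iota|+|x-\theta|)/p .$$
Let $\Pi_\iota^*$ be the posterior mass of the cell. By (3.3), convexity and $p\ge5$,
$$|\delta_w(x)-\theta|^2\le3\sum_\iota\Pi_\iota^*|D_\iota|^2+2|x-\theta|^2/p^2 .$$

With $L=m(x)/\phi(x-\theta;I)$, we have $\Pi_\iota^*\le(\Pi_\iota^*)^{1/2}\le e^{1/4}(\Pi_\iota L_\iota/L)^{1/2}$. By Jensen's inequality,
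$$\frac1{32}\sum_\iota\Pi_\iota^*|D_\iota|^2\le\log\sum_\iota\Pi_\iota^*e^{|D_\iota|^2/32}\le\frac14-\frac12\log L+\log\sum_\iota(\Pi_\iota L_\iota)^{1/2}e^{|D_\iota|^2/32}.$$
Take expectations and use Jensen's inequality again, together with Lemma 7.1 and (7.4). This gives
$$R(\theta,\delta_w)\ll\log(Zp)-\mathbb E_\theta\log L .\tag{7.5}$$

Now fix $j$ and $t_0\ge1$, and put $\Sigma_0=I+t_0\Gamma_j$. Consider the event
$$\{\Gamma=\Gamma_j,\ s<1/p,\ t_0<t<\varrho t_0\}.$$
Its prior mass is at least a constant times $w_jp^{-2}t_0^{-1-\beta}$. On it $\Sigma_0\le\Sigma\le\varrho\Sigma_0$, so $L_\Sigma\ge e^{-1/2}L_{\Sigma_0}$. Therefore $L_{\Sigma_0}\ll p^2t_0^{1+\beta}w_j^{-1}L$. Finally,
$$-2\,\mathbb E_\theta\log L_{\Sigma_0}=\theta'\Sigma_0^{-1}\theta+\log\det\Sigma_0+\operatorname{tr}\Sigma_0^{-1}-p ,$$
and $\operatorname{tr}\Sigma_0^{-1}\le p$. Substitution in (7.5) completes the proof. $\square$

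7.4. *Proof of Theorem* 4.2. Put $q=p-k$. Fix $z\in\mathbb R^p$ and let $x=u\xi+\psi+z$. Then $x_\perp=(I-P_V)x$ does not depend on $u$, and $|P_Vx|/u\to1$. Write $m_W$ for the marginal density when $\Gamma=P_W$, and keep $b=1+s$, $a=b+t$.

Substitute $t=u^2\tau$ and put $y=\tau+b/u^2$. Up to a constant factor, $u^{k+2+2\beta}m_V(x)$ equals
$$\int_1^\infty\!\!\int_0^\infty\tau^{\alpha-1}y^{-c-k/2}e^{-|P_Vx|^2/(2u^2y)}\;b^{-q/2}e^{-|x_\perp|^2/(2b)}\,d\tau\,db .\tag{7.6}$$
For large $u$ the integrand is at most a constant times $\tau^{\alpha-1}(1+\tau)^{-c-k/2}b^{-q/2}$. This is integrable because $c>\alpha$ and $q\ge3$. So (7.6) converges to a positive product of an integral in $\tau$ and an integral in $b$.

The same argument applies with an extra factor $1/y$ or $1/b$.- The factor $1/y$ shows that, given $\Gamma=P_V$, the posterior mean of $1/a$ is $O(u^{-2})$.
- The factor $1/b$ shows that the posterior mean of $1/b$ tends to the ratio of integrals in (A.3), evaluated at $x_\perp$.

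Thus the single-target estimator asymptotically leaves $P_Vx$ unchanged and applies (A.3) to $x_\perp$.

Let $W$ be another target. If $\dim W>k$, then $\det\Sigma\ge a^{k+1/2}b^{q-1/2}$ and $x'\Sigma^{-1}x\ge|x|^2/a$. Since $(q-1/2)/2>1$, the same substitution gives $m_W(x)=O(u^{-k-5/2-2\beta})$.

If $\dim W\le k$, then $\xi\notin W$. So $x'\Sigma^{-1}x\ge\epsilon u^2/b$ for some $\epsilon>0$ and all large $u$. The prior density of $b$ is $\beta b^{-1-\beta}$ and $\det\Sigma\ge b^p$, whence $m_W(x)=O(u^{-p-2\beta})$.

In both cases $m_W(x)/m_V(x)\to0$. By (7.3), each single-target estimator, and $\delta_w$ itself, moves $x$ by at most $\sqrt B$. Dominated convergence in $z$ now gives the limit, and (A.4) gives the bound. $\square$

7.5. *Proof of Theorem* 4.3. Clearly (iii) implies (ii).

Assume (i). Choose $W_j\supset V_j$ of dimension $k=p-3$, and give each $P_{W_j}$ weight $1/M$. Let $\rho_j$ be the distance from $x$ to $W_j$. For $\Gamma=P_{W_j}$,
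$$\phi(x;\Sigma)=(2\pi)^{-p/2}a^{-k/2}b^{-3/2}\exp\Bigl\{-\frac{|x|^2}{2a}-\frac{\rho_j^2}2\Bigl(\frac1b-\frac1a\Bigr)\Bigr\}.$$
Put $f(a)=a^{-c-k/2}(a-1)^{\alpha-1}e^{-|x|^2/(2a)}$. With the same constant $C_0$ in both inequalities,
$$m(x)\le C_0\int_1^\infty f(a)\int_1^ab^{-3/2}\Bigl(\frac{a-b}{a-1}\Bigr)^{\alpha-1}db\,da,$$
$$m(x)\omega(x)\ge\frac{C_0}Me^{-\rho_j^2/2}\int_1^\infty f(a)\,da .$$
Splitting the inner integral at $b=(a+1)/2$ bounds it by $4+2/\alpha$. If $\theta\in V_j$, then $\rho_j^2\sim\chi_3^2$ and $\mathbb E_\theta e^{-\rho_j^2/2}=2^{-3/2}$. Theorem 3.2 therefore gives
$$R(\theta,\delta_w)\le p-\{\sqrt2\,M(4+2/\alpha)\}^{-1}\qquad\text{on }\textstyle\bigcup_jV_j ,$$
which is (iii).

Assume (ii). Suppose that some $V=V_j$ has dimension $k$ and codimension $q\le2$, and choose $\epsilon>0$ with $R(\theta,\delta)\le p-\epsilon$ on $V$. Fix $\psi\in V^\perp$ and let $\theta=\psi+\vartheta$, where $\vartheta\sim N(0,\tau P_V)$. The average risk of $P_V\delta$ as an estimator of $\vartheta$ is at least the Bayes risk $k\tau/(1+\tau)$.

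Let $d_\tau(X_\perp)$ be the conditional mean of $(I-P_V)\delta(X)$ given $X_\perp$. This function does not depend on $\psi$. By Jensen's inequality, its risk is at most $q+k/(1+\tau)$ at every $\psi$, and at most $q+k/(1+\tau)-\epsilon$ at $\psi=0$. For $q=0$ this is already impossible.

For $q=1,2$, the functions $d_\tau$ are bounded in $L^2(N_q(0,I))$. They have a weak limit $d$ along a sequence $\tau\to\infty$. The risk at any fixed $\psi$ is convex on this space and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous. Hence $d$ has risk at most $q$ everywhere and at most $q-\epsilon$ at zero. This contradicts the admissibility of $X_\perp$ in dimensions one and two. $\square$

7.6. *Proof of Theorem* 5.1. Put
$$b=\sigma^2(1+s),\qquad\tau=\sigma^2t,\qquad\Sigma=bI+\tau\Gamma,$$
$$\nu=n+2\gamma-2\beta,\qquad H=\tau^{\alpha-1}(b+\tau)^{-c}.$$
The posterior of $(\eta,b,\tau,\Gamma)$ is proportional to
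$$\eta^{\nu/2-1}e^{-\eta S/2}\,1\{\eta b>1\}\,\phi(x;\Sigma)H\,d\eta\,db\,d\tau\,dw .\tag{7.7}$$
In this proof $M$, $N$, $Q$ and $J$ denote the integrals against (7.7) of $1$, $\eta$, $x'\Sigma^{-1}x$ and $1/(b+\tau)$, respectively. Then $N=-2\partial_SM$, and the Bayes estimator is $x+g$ with $g=\nabla M/N$.

The boundary $\eta b=1$ gives rise to the measure
$$d\mu=b^{-\nu/2}e^{-S/(2b)}\phi(x;\Sigma)H\,db\,d\tau\,dw .$$
Put $P=\int d\mu$, $A=\int b^{-1}d\mu$ and $z=b\Sigma^{-1}x$. Integrate by parts in $\eta$, and then in $b$ using $\Delta\phi=2\partial_b\phi$, to get
$$SN=\nu M+2P,\qquad\Delta M=2cJ-2A .\tag{7.8}$$
Both $M$ and $P$ are homogeneous of degree $-(B+\nu)$ in $(x,\sqrt S)$. Euler's identity gives
$$Q=BM-2P,\qquad\int x'\Sigma^{-1}x\,d\mu+SA=(B+\nu)P .\tag{7.9}$$
Differentiating the first identity in (7.8) gives
$$\frac{\nabla N}N=\frac{\nu g}S-\frac2{SN}\int\frac zb\,d\mu,\qquad-\frac{\partial_SN}N=\frac{\nu+2}{2S}+\frac A{SN}.\tag{7.10}$$

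Introduce the nonnegative quantities
$$G=\frac{|g|^2}S,\qquad\kappa=\frac Q{SN},\qquad\Omega=\frac{2(B+\nu)P}{SN},$$
$$A_0=\frac AN,\qquad A_2=\frac1{SN}\int\frac{|z|^2}b\,d\mu .$$
On the support of (7.7) we have $|\Sigma^{-1}x|^2/\eta\le x'\Sigma^{-1}x$, so the Cauchy–Schwarz inequality gives $|\nabla M|^2\le NQ$. Also $|z|^2/b\le x'\Sigma^{-1}x$. Together with (7.8) and (7.9), these facts yield
$$G\le\kappa\le B/\nu,\qquad A_0+A_2\le\Omega/2,\qquad\Omega=B-\nu\kappa .\tag{7.11}$$

We may now justify (A.1) and (A.2). We have $|\partial_i\partial_j\phi|\le\eta(1+x'\Sigma^{-1}x)\phi$. The inequality $Q\le BM$, applied with $\nu+2$ in place of $\nu$, then shows that $|\partial_i\partial_jM|\le(1+B)N$. By (7.10) and (7.11), the functions $|g|^2/S$, $\partial_ig_j$ and $\partial_S|g|^2$ are all bounded. So the risk equals $p+\mathbb E\mathcal D$, where
$$\mathcal D=2\operatorname{div}g+(n-2)G+2\partial_S|g|^2 .$$
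Here
$$\operatorname{div}g=\frac{\Delta M}N-\frac{g'\nabla N}N,\qquad\partial_Sg=-\frac{\nabla N}{2N}-g\frac{\partial_SN}N .$$
Substituting (7.8) and (7.10), we find
$$\mathcal D=\frac{4cJ}N-(2\nu-n-2)G+\mathcal T,\qquad\mathcal T=\frac4{SN}\int\frac{|g|^2+2g'z-S}b\,d\mu .\tag{7.12}$$
For $\epsilon>0$ we have $2g'z\le\epsilon S+G|z|^2/\epsilon$, and so
$$\mathcal T\le4(G+\epsilon-1)A_0+4GA_2/\epsilon .\tag{7.13}$$

Let $x\ne0$. Then $J\le Q/|x|^2$ and $|g|\ge Q/(N|x|)>0$, whence $J/N\le G/\kappa$. The hypotheses imply
$$\nu\ge3p/2+44c\ge56c,\qquad2\nu-n-2\ge\nu-2c .$$

Suppose first that $\kappa>1/6$. Take $\epsilon=1$, so that $\mathcal T\le2G\Omega$ by (7.11). Then
$$\mathcal D\le G(24c-\nu+2c+2B-\nu/3)\le G(2p+30c-4\nu/3)<0 .$$

Suppose now that $\kappa\le1/6$. The Cauchy–Schwarz inequality for the moments of $\eta$ reads $N^2\le-2M\partial_SN$. By (7.8) and (7.10), this is $P/M\le1+A_0$. Since $1+\kappa=(B+\nu)M/(SN)$, we obtain $\Omega\le2(1+\kappa)(1+A_0)$. Hence
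$$A_2\le1+\kappa+\kappa A_0,\qquad A_0\ge\tfrac37(B-\nu\kappa)-1 .$$
Take $\epsilon=1/3$ in (7.13) and use $G\le\kappa\le1/6$ to get
$$\mathcal T\le4\{G(1+3\kappa)-\tfrac23\}A_0+12G(1+\kappa)\le-\frac53\,\frac G\kappa\,A_0+14G .$$
It follows that
$$\mathcal D\le\frac G\kappa\Bigl(4c+\frac53-\frac{5B}7\Bigr)+G\Bigl(14+2c-\frac{2\nu}7\Bigr)<0,$$
because $B\ge8c$, $\nu\ge56c$ and $c>1$. $\square$

7.7. *Proof of Theorem* 5.2. By (A.5), the marginal of $X$ given $\eta$ is
$$\pi_\infty+\int\!\!\int_{1/\eta}^\infty\phi(x-y;bI)\,db\,d\Lambda(y).$$
It is finite, because $\pi$ is locally integrable and its spherical means decrease with the radius. It is nondecreasing in $\eta$ and grows at most like $\eta^{p/2}$. So the integrals below converge.

Repeat Section 7.6 with $\nu=n+2\gamma$, $\Sigma=bI$ and $z=x-y$. Replace $\phi(x;\Sigma)H\,d\tau\,dw$ by $\phi(z;bI)\,d\Lambda(y)$, and $x'\Sigma^{-1}x$ by $|z|^2/b$. The constant $\pi_\infty$ adds to $M$ a nonnegative multiple $M_\infty$ of $S^{-\nu/2}$.

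The identities (7.8) and (7.10) hold with $J=0$. Euler's identity, applied separately to each center $y$, gives (7.9) with $B$ replaced by $p-2$ and $M$ by $M-M_\infty$. Thus (7.11) holds with $B=p-2$, except that its final equality becomes $\Omega\le p-2-\nu\kappa$. The derivations of (7.12) and (7.13) are unchanged. Taking $\epsilon=1$ and using $\nu\ge n$, we get
$$\mathcal D\le G\{2(p-2)-(2\nu-n-2)\}\le G(2p-2-\nu)\le0 .\qquad\square$$

7.8. *Proof of Theorem* 5.4. Under this prior, $X$ has the density $m$ of Section 3 whatever the value of $\eta$. The Bayes estimator is therefore
$$X+f(S)\nabla\log m(X),\qquad f(S)=1/\mathbb E(\eta\mid S).$$
The function $f$ is increasing and at most one. Put $\nu=n-2\zeta$. Then $S/f(S)$ is the mean of a $\chi^2_\nu$ variable conditioned to exceed $S$, so it is at least $\nu$ and is nondecreasing. Thus $f\le S/\nu$ and $S\,\partial_Sf\le f$. By (A.2),
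$$\eta\,\mathbb Ef^2\le\frac\eta\nu\,\mathbb E(Sf)=\frac1\nu\,\mathbb E(nf+2S\,\partial_Sf)\le\frac{n+2}\nu\,\mathbb Ef .$$

Put $\lambda=2-(n+2)/\nu$. The hypothesis gives $0<\lambda<1$ and $4c\le\lambda B$. By (A.1) and the independence of $X$ and $S$, the risk is at most
$$p+\mathbb Ef(S)\cdot\mathbb E\{2\Delta m/m-\lambda|\nabla\log m|^2\}.$$
This is less than $p$ by Lemma 3.1. Admissibility follows as in Section 7.2.

As $\alpha,\beta,\zeta\to0$, the two sides of the hypothesis tend to $4$ and $p(n-2)/n$. This proves the last assertion. $\square$

## APPENDIX

We list the published results used above.

*Integration by parts.* If $X\sim N_p(\theta,\sigma^2I)$ and $g$ is bounded with bounded continuous first derivatives, then [18]
$$\mathbb E\{(X-\theta)'g(X)\}=\sigma^2\,\mathbb E\operatorname{div}g(X).\tag{A.1}$$
If $S\sim\sigma^2\chi_n^2$ and $F$ is continuously differentiable with $F/S$ and $\partial_SF$ bounded, then [7]
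$$\sigma^{-2}\,\mathbb EF(S)=\mathbb E\{(n-2)F(S)/S+2\,\partial_SF(S)\}.\tag{A.2}$$

*Low dimensions.* In dimensions one and two, $X$ is admissible for a normal mean under squared error loss [17].

*The harmonic prior.* For $q\ge3$, the formal Bayes estimator under $|\psi|^{2-q}$ is
$$\Biggl\{1-\frac{\int_1^\infty b^{-q/2-1}e^{-|x|^2/(2b)}\,db}{\int_1^\infty b^{-q/2}e^{-|x|^2/(2b)}\,db}\Biggr\}x .\tag{A.3}$$
It dominates the James–Stein estimator [14], whose risk is $q-(q-2)^2\,\mathbb E|X|^{-2}$. The Poisson representation of the noncentral $\chi^2$ law and Jensen's inequality then give
$$R_q(\psi)\le q-\frac{(q-2)^2}{q-2+|\psi|^2}\le2+|\psi|^2 .\tag{A.4}$$

*Prediction.* Let $X\sim N_p(\theta,I)$ and $Y\sim N_p(\theta,v_yI)$ be independent. Suppose $m_v$ is finite and $\sqrt{m_v}$ is superharmonic for $v_y/(1+v_y)\le v\le1$. Then the Bayes predictive density is minimax under Kullback–Leibler loss ([13], Theorem 1).

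*Riesz decomposition.* For $p\ge3$, a positive superharmonic function on $\mathbb R^p$ is a nonnegative constant plus the Newtonian potential of a measure ([2], Chapter 4). Since $|\theta|^{2-p}$ is a multiple of $\int_0^\infty\phi(\theta;sI)\,ds$, this can be written
$$\pi(\theta)=\pi_\infty+\int\!\!\int_0^\infty\phi(\theta-y;sI)\,ds\,d\Lambda(y).\tag{A.5}$$
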